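\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\PWo{\mathcal{PW}^1_{\pi}}
\def\PWt{\mathcal{PW}^2_{\pi}}
\def\Bo{\mathcal{B}_0}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Strong divergence of nonuniform sampling series]{Strong Divergence and Convergent
Subsequences of Nonuniform Sampling Series for the Paley-Wiener Space $\mathcal{PW}^1_\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boche and Farrell proved that the peak value of the truncated Shannon series tends to infinity
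for some function in $\PWo$. They conjectured that this remains true when the integers are
replaced by any complete interpolating sequence. We disprove the conjecture and determine the
extent to which it fails.

Real nodes can be chosen so that the series converges uniformly along a given subsequence, for
every function in $\PWo$, if and only if the subsequence is porous. The nodes may be taken
arbitrarily close to the integers. On the other hand, for all real nodes the conjectured
divergence holds outside a thin set of indices, and we give a sharp bound for its size. For the
zeros $t_k$ of a function of sine type we find a necessary and sufficient condition for strong
divergence. It is satisfied when $|t_k-k|\le 1/2$, and the constant $1/2$ is optimal. Finally,
we construct nodes for which every function has a convergent subsequence, although no
subsequence serves all functions.
\end{abstract}

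\maketitle

\section{Introduction}

A sampling series rebuilds a bandlimited function from its values on a discrete set of nodes.
The model is the Shannon series, whose nodes are the integers. Only finite sections of such a
series can be computed, so one wants to know whether they stay bounded on the whole real axis.
If they do not, one asks whether a better choice of the nodes or of the truncation points
helps. We study both choices for the Paley-Wiener space $\PWo$ and prove four theorems. Two of
them (Theorems~\ref{thm:general} and~\ref{thm:sine}) extend the divergence known for the
Shannon series to general nodes. The other two (Theorems~\ref{thm:porous}
and~\ref{thm:adaptive}) show that, contrary to what was expected, convergence can be restored.

We first fix the setting. The space $\mathcal{PW}^p_\pi$ consists of the complex-valued
functions $f(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat f(\omega)e^{i\omega z}d\omega$ with
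$\hat f\in L^p(-\pi,\pi)$. We write $\|f\|=\frac1{2\pi}\int_{-\pi}^\pi|\hat f|$ for the norm
of $\PWo$ and $\|f\|_\infty$ for the supremum on $\R$. The larger space $\Bo$ consists of the
entire functions of exponential type at most $\pi$ that tend to zero on $\R$, with the norm
$\|\cdot\|_\infty$.

A sequence $\{t_k\}_{k\in\Z}$ is \emph{complete interpolating} if $f\mapsto\{f(t_k)\}$ is a
bijection from $\PWt$ onto $\ell^2$. Our sequences are always real and increasing. The
generating function and the sampling series are
\begin{equation}\label{eq:def}
\phi(z)=\lim_{R\to\infty}\prod_{|t_k|<R}\Big(1-\frac z{t_k}\Big),\qquad
\phi_k(z)=\frac{\phi(z)}{\phi'(t_k)(z-t_k)},\qquad
S_Nf=\sum_{k=-N}^Nf(t_k)\phi_k ,
\end{equation}
where the factor for $t_k=0$ is $z$. A real constant factor in $\phi$ is immaterial. The norm
of $S_N:\PWo\to L^\infty(\R)$ is denoted by $\|S_N\|$. With $e_\omega(z)=e^{i\omega z}$ we have
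$\|S_N\|=\sup_{|\omega|<\pi}\|S_Ne_\omega\|_\infty$.

We use the following standard facts \cite{Lev,LS,You}. A complete interpolating sequence is
separated and has bounded gaps, and $\{\phi_k\}$ is a Riesz basis for $\PWt$. Hence
$\sup_k\|\phi_k\|_\infty<\infty$, and $S_Nf\to f$ uniformly for $f\in\PWt$. Since $\PWt$ is
dense in $\PWo$ and in $\Bo$, on either space a subsequence of $\{S_N\}$ with bounded norms
gives uniform convergence. Each of the following conditions makes a separated real sequence
complete interpolating:
\begin{itemize}
\item $\sup_k|t_k-k|<1/4$ (Kadec);
\item it is the zero set of a function of \emph{sine type}, that is, an entire function of
exponential type with simple separated zeros and $|\phi(x+iy)|\asymp e^{\pi|y|}$ for large
$|y|$ (Levin and Golovin);
\item the product in \eqref{eq:def} converges to an entire function of exponential type $\pi$,
and $|\phi(x+i)|^2$ is a Muckenhoupt $A_2$ weight (Pavlov \cite{Pav}).
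\end{itemize}

For $t_k=k$ and $f\in\PWo$, Brown \cite{Bro} showed that $S_Nf\to f$ uniformly on compact
sets. Boche and M\"onich \cite{BM08} showed that $\|S_Nf\|_\infty$ can nevertheless be
unbounded, and in \cite{BM10} they extended this to zeros of functions of sine type. These
results leave room for bounded subsequences. Following Boche and Farrell \cite{BF}, we
distinguish two questions.
\begin{itemize}
\item[Q1)] Is there one subsequence along which $\|S_Nf\|_\infty$ is bounded for every
$f\in\PWo$?
\item[Q2)] Does each $f\in\PWo$ have such a subsequence of its own?
\end{itemize}
The answer to Q2) is negative exactly when $\|S_Nf\|_\infty\to\infty$ for some $f$. This is
called \emph{strong divergence}. For the Shannon series it was established in
\cite[Theorem~2.1]{BF}, and the optimal rate was found in \cite[Theorem~3]{BM15}.

\begin{theorem}[Boche and Farrell; Boche and M\"onich]\label{thm:known}
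Let $t_k=k$. For every positive null sequence $\{\eps_N\}$ there is an $f\in\PWo$ with
$\|S_Nf\|_\infty/(\eps_N\log N)\to\infty$.
\end{theorem}

The set of strongly divergent functions is studied further in \cite{BMT}. For nonuniform
nodes, \cite[Theorem~4.2]{BF} gives strong divergence for sine wave crossings, a class of
sine-type zero sets with $t_k-k\to0$. Conjecture~2.5 of \cite{BF} asserts strong divergence
for \emph{every} complete interpolating sequence; see also the survey \cite{BP}. We know of no
later result that goes beyond sine wave crossings.

In Section~\ref{sec:general} we show that for all nodes the conclusion of
Theorem~\ref{thm:known} holds on a set of indices of density one.
Section~\ref{sec:sine} characterizes the functions of sine type for which strong divergence
occurs. In Section~\ref{sec:porous} we disprove the conjecture by showing that the subsequences
which can answer Q1) are exactly the porous ones. Section~\ref{sec:adaptive} gives nodes for
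which Q1) has a negative answer and Q2) a positive one.

Throughout, $z=x+iy$ and $\C_+$ is the upper half-plane. Positive constants $c,C$, and those
implied by $O(\cdot)$ and $\asymp$, may depend on the nodes and on fixed parameters, but not
on $N$. Finitely many values of $N$ never matter, so we take $N$ large in all estimates.

\section{Divergence for Arbitrary Complete Interpolating Sequences}\label{sec:general}

The truncation in $S_N$ takes place at the points $x_N^+=\frac12(t_N+t_{N+1})$ and
$x_N^-=\frac12(t_{-N}+t_{-N-1})$, which satisfy $\pm x_N^\pm\asymp N$. We put
\[
H(z)=\frac{e^{-i\pi z}}{\phi(z)},\qquad
\lambda(x)=\sup_{1\le d\le D\le|x|}
\frac{\big|\int_d^DH(x+iy)\,\frac{dy}{y}\big|}{\max\{|H(x+id)|,\,|H(x+iD)|\}},
\]
with $\lambda(x)=0$ for $|x|<1$, and
\[
\lambda_N=1+\lambda(x_N^+)+\lambda(x_N^-).
\]

\begin{theorem}\label{thm:general}
Let $\{t_k\}$ be any complete interpolating sequence.
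\begin{itemize}
\item[i)] We have $\lambda_N\le C\|S_N\|$. For every positive null sequence $\{\eps_N\}$ there
is an $f\in\PWo$ with $\|S_Nf\|_\infty\ge\eps_N\lambda_N$ for all $N$.
\item[ii)] For all $K,M\ge1$ we have $\#\{N\le M:\lambda_N\le K\}\le CM^{1-c/K}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:general}
For every complete interpolating sequence and every positive null sequence $\{\eps_N\}$ there
are an $f\in\PWo$ and sets $E_1,E_2\subset\N$ with the following properties.
\begin{itemize}
\item[i)] $\|S_Nf\|_\infty\to\infty$ outside $E_1$, and $\#(E_1\cap[1,M])\le M^{1-\eps_M}$ for
large $M$.
\item[ii)] $\|S_Nf\|_\infty/(\eps_N\log N)\to\infty$ outside $E_2$, and $E_2$ has density zero.
\end{itemize}
\end{corollary}

In neither statement can $\eps_N$ be replaced by a positive constant. For i) see
Remark~\ref{rem:sharp}. For ii) recall that the Shannon series satisfies
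$\|S_Nf\|_\infty=o(\log N)$ for all $f\in\PWo$.

If $t_k=k$, then $H$ is almost constant for $y\ge1$, and $\lambda_N\asymp\log N$. More
generally, the definition shows that for $1\le d\le D\le|x|$,
\begin{equation}\label{eq:flat}
\Big|\frac{H(x+iy)}{H(x+id)}-1\Big|\le\frac12\ \text{ for } d\le y\le D
\quad\Longrightarrow\quad \lambda(x)\ge\frac13\log\frac Dd .
\end{equation}
To keep $\lambda(x)$ small, $H$ must therefore keep changing along the vertical line above
$x$. Part ii) of the theorem says that an analytic function can do this on few lines only.

The proof needs three lemmas. We note first that, for $y\ge0$ and real $t$,
\begin{equation}\label{eq:trivial}
|H(x-iy)|=e^{-2\pi y}|H(x+iy)|,\qquad |\phi(t)|\le|\phi(t+i)|=\frac{e^\pi}{|H(t+i)|}.
\end{equation}
Let $\Gamma_Y$ be the positively oriented boundary of the rectangle
$[x_N^-,x_N^+]\times[-Y,Y]$. For entire $f$ and $z\notin\Gamma_Y$ the residue theorem gives the
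classical formula
\begin{equation}\label{eq:contour}
S_Nf(z)=\mathbf 1(z)f(z)+\frac{\phi(z)}{2\pi i}\int_{\Gamma_Y}
\frac{f(\zeta)}{\phi(\zeta)}\,\frac{d\zeta}{z-\zeta},
\end{equation}
where $\mathbf 1$ is the indicator function of the rectangle.

\begin{lemma}\label{lem:H}
There is a positive harmonic function $V$ on $\C_+$ with $|H|^2\asymp V$ for $y\ge\frac12$.
For $y,s\ge1$ and $L\geq1$,
\begin{align}
|H(x'+iy)|+y|H'(x'+iy)|&\le C_L|H(x+iy)|\qquad\text{if }|x'-x|\le Ly,\label{eq:hor}\\
|H(x+is)|&\le C\max\{s/y,\,y/s\}^{1/2}|H(x+iy)|.\label{eq:ver}
\end{align}
If $x$ is the midpoint of a gap $(t_k,t_{k+1})$, then $|H(x+is)|\le C|H(x+i)|$ for
$0\le s\le1$, so that \eqref{eq:ver} holds for all $s>0$.
\end{lemma}

\begin{proof}
The reproducing kernel of $\PWt$ at $z$ has squared norm $\sinh(2\pi y)/(2\pi y)$. Since
$\{\phi_k\}$ is a Riesz basis, $\sum_k|\phi_k(z)|^2\asymp e^{2\pi y}/y$ for $y\ge\frac12$. This
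says that
\[
|H(z)|^2\asymp V(z):=\sum_k\frac{1}{\phi'(t_k)^2}\,\frac{y}{|z-t_k|^2}.
\]
Harnack's inequality for $V$ gives \eqref{eq:ver} and the bound for $H$ in \eqref{eq:hor}.
Cauchy's estimate on a disc of radius $y/2$ gives the bound for $H'$. At a midpoint, separation
yields $|\phi(x+i)/\phi(x)|^2=\prod_k(1+(x-t_k)^{-2})\le C$. Since
$|\phi(x+is)|\ge|\phi(x)|$, the last claim follows.
\end{proof}

As in \cite{BF,BM15}, our test functions are positive combinations of dilates of one function,
modulated to the edge of the band. Let $Q(z)=2\int_0^1(1-u)e^{iuz}du$. For $a_j\ge0$ with
$\sum_{j\ge1}a_j=1$ we put
\begin{equation}\label{eq:test}
F(z)=\sum_{j\ge1}a_jQ(z/j),\qquad f(z)=e^{-i\pi z}F(z).
\end{equation}
Then $\|f\|=1$. For $y\ge0$ we have $|F(z)|\le1$ and $|F(\bar z)|\le e^{y}$, and an integration
by parts gives $|F'(z)|\le1/|z|$. Since $\re Q(x)=2(1-\cos x)/x^2$, we also have
\begin{equation}\label{eq:Flow}
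\re F(x)\ge\frac12\sum_{j\ge|x|}a_j .
\end{equation}

\begin{lemma}\label{lem:lower}
For $f$ as in \eqref{eq:test} and $x=x_N^\pm$ we have
$|F(x)|\lambda(x)\le C(\|S_Nf\|_\infty+1)$, with $C$ independent of $\{a_j\}$.
\end{lemma}

\begin{proof}
We treat $x=x_N^+$; for $x_N^-$ one reflects the points $z_1,z_2$ below in the line
$\re z=x$. Fix $1\le d\le D\le x$ and set
\[
\mu=\max\{|H(x+id)|,|H(x+iD)|\},\qquad z_1=x+d+id,\qquad z_2=x+D+iD .
\]
Let $\Psi=S_Nf/\phi$. Since $|S_Nf(z)|\le e^{\pi |y|}\|S_Nf\|_\infty$, inequality
\eqref{eq:hor} gives $|\Psi(z_1)|+|\Psi(z_2)|\le C\mu\|S_Nf\|_\infty$. By \eqref{eq:contour},
\[
\Psi(z_1)-\Psi(z_2)=\frac1{2\pi i}\int_{\Gamma_Y}FH\chi\,d\zeta,\qquad
\chi(\zeta)=\frac1{z_1-\zeta}-\frac1{z_2-\zeta}.
\]
As $Y\to\infty$ the horizontal sides disappear, because $FH=O(Y^{1/2})$ and $\chi=O(Y^{-2})$
there.

On the left side put $X=x-x_N^-\ge D$. There $|\chi|\le CD/(X+|y|)^2$. By Lemma~\ref{lem:H}
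this side contributes at most
\[
C\frac DX|H(x_N^-+iX)|\le C\frac DX|H(x+iX)|\le C\Big(\frac DX\Big)^{1/2}|H(x+iD)|\le C\mu .
\]
On the right side $|\chi|\le CD/((d+|y|)(D+|y|))$. By \eqref{eq:trivial} its lower half
contributes at most
\[
\frac Cd\int_0^\infty e^{-y}|H(x+iy)|\,dy\le \frac Cd|H(x+i)|\le C\mu .
\]
For $d\le y\le D$ we have $\chi(x+iy)=i/y+O(d/y^2+1/D)$ and $|F(x+iy)-F(x)|\le y/D$. Hence,
for all $y>0$,
\[
\Big|(F\chi)(x+iy)-\frac{iF(x)}y\mathbf 1_{[d,D]}(y)\Big|
\le \frac{Cd}{(d+y)^2}+\frac{CD}{(D+y)^2}.
\]
By \eqref{eq:ver}, the integral of the right-hand side against $|H(x+iy)|\,dy$ is at most
$C\mu$. Altogether
\[
\Psi(z_1)-\Psi(z_2)=\frac{iF(x)}{2\pi}\int_d^DH(x+iy)\frac{dy}y+O(\mu).
\]
We divide by $\mu$ and take the supremum over $d$ and $D$.
\end{proof}

\begin{lemma}\label{lem:step}
There are $\theta,c,A_0>0$ with the following property. Let $A\ge A_0$ be an integer, and let
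an interval $I$ with $A\le|I|\le\dist(I,0)$ be cut into $A$ equal parts. Then
$\lambda\ge c\log A$ everywhere on at least $\theta A$ of the parts.
\end{lemma}

\begin{proof}
Let $x_0$ be the center of $I$. With a constant $L\ge1$ to be chosen, put
\[
d=\frac{|I|}A,\quad D=\frac{|I|}{2L},\quad \ell=\log\frac Dd=\log\frac A{2L},\quad
z_0=x_0+iD,\quad h=|H(z_0)| .
\]
We take $A_0$ large in terms of $L$. Let $\nu$ be harmonic measure on $\R$ at $z_0$. For
$d\le y\le D$ the function $|H(z+iy)|^2$ has the harmonic majorant $CV(z+iy)$ in $\C_+$. Thus
$H(\cdot+iy)$ is the Poisson integral of its boundary values, and
\[
\int H(x+iy)\,d\nu(x)=H(z_0+iy)=H(z_0)+O(hy/D),\qquad \int|H(x+iy)|^2d\nu(x)\le Ch^2 .
\]
So the function $\Phi(x)=\int_d^DH(x+iy)\,dy/y$ satisfies
\[
\Big|\int\Phi\,d\nu\Big|\ge(\ell-C)h\ge\frac{\ell h}2,\qquad
\int|\Phi|^2d\nu\le C\ell^2h^2 .
\]
By the Paley-Zygmund inequality, $\nu\{|\Phi|\ge\ell h/4\}\ge c_0$ with $c_0>0$ independent
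of $L$. Now fix $L$ so large that the sets $\R\setminus I=\{|x-x_0|>LD\}$ and
$\{|H(x+id)|>Lh\}$ each have $\nu$-measure at most $c_0/4$. Then
\[
\Omega=\{x\in I:\ |\Phi(x)|\ge\ell h/4,\ |H(x+id)|\le Lh\}
\]
has $\nu(\Omega)\ge c_0/2$. The density of $\nu$ is at most $1/(\pi D)$. Hence
$|\Omega|\ge\theta|I|$ with $\theta=\pi c_0/(4L)$, and $\Omega$ meets at least $\theta A$
parts.

Let $x'$ lie in the same part as some $x\in\Omega$. By Lemma~\ref{lem:H},
\[
|H(x'+iy)-H(x+iy)|\le C\frac dy|H(x+iy)|\le C\Big(\frac dy\Big)^{1/2}h\qquad(y\ge d).
\]
Therefore $|\Phi(x')|\ge(\ell/4-C)h$. Also $|H(x'+id)|+|H(x'+iD)|\le Ch$ and $D\le|x'|$. This
gives $\lambda(x')\ge c\log A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
i) Take $F(z)=Q(z/j)$ with $j\ge\max|x_N^\pm|$ in Lemma~\ref{lem:lower}. Since $\|S_N\|\ge1$,
this gives $\lambda_N\le C\|S_N\|$. Next let
\[
\eta_j=\frac1j+\sup\{\eps_N:\ 1+\max|x_N^\pm|\ge j\}.
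\]
This is a strictly decreasing null sequence. We define $f$ by \eqref{eq:test} with
$a_j=(\eta_j-\eta_{j+1})/\eta_1$. By \eqref{eq:Flow} we have
$|F(x_N^\pm)|\ge\eps_N/(2\eta_1)$, and also $\|S_Nf\|_\infty\ge|f(t_0)|>0$ for all $N$.
Lemma~\ref{lem:lower} now gives $\eps_N\lambda_N\le C'\|S_Nf\|_\infty$ for all $N$, and $C'f$
is the desired function.

ii) Choose an integer $A\ge A_0$ with $c\log A>K$ and $\log A\le CK$, where $c$ is the
constant of Lemma~\ref{lem:step}. Let $T\ge1$ and $n=\lfloor\log T/\log A\rfloor$. We apply
the lemma to $[T,2T]$, then to each part on which it gives no bound, and so on, $n$ times in
all. This covers $\{\lambda\le K\}\cap[T,2T]$ by intervals of length at least $1$ and of total
length at most $(1-\theta)^nT$. The points $x_N^+$ are separated, so at most
$C(1-\theta)^nT\le CT^{1-c/K}$ of them lie in these intervals. We may assume $c\le\frac12$,
and we sum over $T=1,2,4,\dots$ up to $CM$.
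\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
By enlarging $\eps_N$ we may assume that it decreases. Choose $K_N\ge1$ increasing to infinity
so slowly that $CM^{1-c/K_M}\le M^{1-\eps_M}$ for large $M$. Take $f$ from
Theorem~\ref{thm:general} for the null sequence $\max\{K_N^{-1/2},\eps_N^{1/2}\}$, and put
\[
E_1=\{N:\lambda_N\le K_N\},\qquad E_2=\{N:\lambda_N\le\eps_N^{1/4}\log N\}.
\]
The two limits follow from part i) of the theorem. Part ii) gives the bound for $E_1$, and it
gives $\#(E_2\cap[M,2M])\le CM\exp(-c\,\eps_M^{-1/4})=o(M)$.
\end{proof}

\section{A Criterion for Functions of Sine Type}\label{sec:sine}

If $\phi$ is of sine type, then $|H|\asymp1$ for $y\ge1$, by \eqref{eq:ver}. In this case the
lower bound of Theorem~\ref{thm:general} has the correct order.

\begin{theorem}\label{thm:sine}
Let $\phi$ be of sine type. Then $\|S_N\|\asymp\lambda_N$. Consequently, for every positive
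null sequence $\{\eps_N\}$ there is an $f\in\PWo$ with $\|S_Nf\|_\infty\ge\eps_N\|S_N\|$ for
all $N$, and exactly one of the following holds.
\begin{itemize}
\item[i)] $\lambda_N\to\infty$, and the series diverges strongly for some $f\in\PWo$.
\item[ii)] $\lambda_N$ is bounded along a subsequence, and along it $S_Nf\to f$ uniformly for
all $f\in\PWo$.
\end{itemize}
\end{theorem}

Thus Q1) and Q2) have the same answer for functions of sine type. The Banach-Steinhaus Theorem
would give the inequality $\|S_Nf\|_\infty\ge\eps_N\|S_N\|$ only for infinitely many $N$. The
following corollary gives conditions on the nodes alone. Each of its parts contains
\cite[Theorem~4.2]{BF}, and part ii) contains Theorem~\ref{thm:known}.

\begin{corollary}\label{cor:sine}
Strong divergence occurs in each of the following cases.
\begin{itemize}
\item[i)] $\phi$ is of sine type and $|t_k-k|\le\frac12$ for large $|k|$. Here
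$\lambda_N\ge c\sqrt{\log N}$.
\item[ii)] $\phi$ is of sine type and $\limsup_{|k|\to\infty}|t_k-k|<\frac12$. Here
$\lambda_N\asymp\log N$.
\item[iii)] $\{t_k\}$ is any complete interpolating sequence with $t_{k+1}-t_k\to1$ as
$k\to+\infty$.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:porous} will show that in i) the constant $\frac12$ cannot be increased and
the sine-type hypothesis cannot be dropped.

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
By Theorem~\ref{thm:general} it remains to prove $\|S_N\|\le C\lambda_N$. Call $t\in\R$
\emph{admissible} if $|t-x_N^\pm|\ge\frac18$ for both signs. Every real number is within
$\frac18$ of an admissible one. By Bernstein's inequality, $\|S_Nf\|_\infty$ is therefore at
most twice the supremum of $|S_Nf(t)|$ over admissible $t$.

Let $t$ be admissible and $|\omega|<\pi$. We use \eqref{eq:contour} with $f=e_\omega$ and
$Y=\min|x_N^\pm|$. The function $\phi$ is bounded on $\R$, and $H$ is bounded on the top side
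of $\Gamma_Y$ and at the points $x_N^\pm+i$. Hence the horizontal sides, and the parts of the
vertical sides with $|y|\le1$, contribute $O(1)$. Since $\phi$ is real on $\R$, we obtain
\begin{equation}\label{eq:J}
S_Ne_\omega(t)=\frac{\phi(t)}{2\pi}
\Big(J^+_\omega-J^-_\omega+\overline{J^+_{-\omega}}-\overline{J^-_{-\omega}}\Big)+O(1).
\end{equation}
Here, with $x=x_N^\pm$, $r=t-x$ and $\xi=\pi+\omega>0$,
\[
J^\pm_\omega=e^{i\xi x}\int_1^Y\sigma(y)\,dP(y),\qquad
P(y)=\int_1^yH(x+is)\frac{ds}s,\qquad \sigma(y)=\frac{ye^{-\xi y}}{r-iy}.
\]
An integration by parts gives
\begin{equation}\label{eq:parts}
|J^\pm_\omega|\le|P(Y)|+\int_1^Y|P(y)|\Big(\frac{|r|}{r^2+y^2}+\xi e^{-\xi y}\Big)dy .
\end{equation}
Since $|P|\le C\lambda_N$ on $[1,Y]$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sine}]
Suppose that $|t_k-k|\le\delta\le\frac12$ for large $|k|$. Up to a constant multiple of $\pi$,
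the argument of $\phi(z)/\sin\pi z$ is $\sum_k(\arg(z-t_k)-\arg(z-k))$. For $y\ge1$ the
modulus of this sum is at most
\[
\delta\sum_k\max_{|s-k|\le1/2}\frac y{|z-s|^2}+\frac Cy\le\pi\delta+\frac Cy .
\]
Also $e^{-i\pi z}/\sin\pi z=-2i/(1-e^{2\pi iz})$. So one of the functions $G=\pm iH$ satisfies
$|\arg G|\le\pi\delta+C/y$. If $\delta<\frac12$, then $\re G\ge c$ for large $y$, which proves
ii).

If $\delta=\frac12$, then $\re G\ge-C_1/y$. For $y\ge2$ the harmonic function $\re G+2C_1/y$,
with $y$ fixed, is nonnegative on the disc of radius $y/2$ about $z$. Therefore
$|G'(z)|\le\frac4y(\re G(z)+2C_1/y)$. For $x=x_N^+$ this gives
$\int_2^x|G'(x+iy)|\,dy\le C\lambda_N$. As $|G|\ge c$, we can cut $[2,x]$ into at most
$C\lambda_N$ intervals $[d,D]$ to which \eqref{eq:flat} applies. One of them has
$\log(D/d)\ge c\log N/\lambda_N$. Hence $\lambda_N^2\ge c\log N$, which proves i).

For iii) let $w=H'/H$, so that $w'(z)=\sum_k(z-t_k)^{-2}$. By separation and dominated
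convergence, $w'(x_N^++iy)\to\pi^2/\cosh^2\pi y$ locally uniformly in $y\ge1$. Since
$|w|\le C/y$ by \eqref{eq:hor}, integration in $y$ gives
$\limsup_N|w(x_N^++iy)|\le2\pi e^{-2\pi y}$. Thus for each fixed $D$ the hypothesis of
\eqref{eq:flat} holds on $[2,D]$ when $N$ is large. So $\lambda_N\to\infty$, and
Theorem~\ref{thm:general} applies.
\end{proof}

\section{Convergence along Porous Subsequences}\label{sec:porous}

We call a set $E\subset\R$ \emph{porous} if there is an $A>1$ such that every interval $I$
with $|I|\ge A$ contains an interval of length $|I|/A$ disjoint from $E$. For example, the
powers of $2$ form a porous set and the squares do not.

\begin{theorem}\label{thm:porous}
For an infinite set $E\subset\N$ the following are equivalent.
\begin{itemize}
\item[i)] $E$ is porous.
\item[ii)] There is a complete interpolating sequence for which
$\sup_{N\in E}\|S_Nf\|_\infty<\infty$ for all $f\in\PWo$.
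\item[iii)] For every $\delta>0$ there is a complete interpolating sequence with
$|t_k-k|\le\delta$ for which $S_Nf\to f$ uniformly on $\R$ along $E$, for all $f\in\Bo$.
\item[iv)] For every $\delta>\frac12$ there is a function of sine type, with real zeros
satisfying $|t_k-k|\le\delta$, for which $S_Nf\to f$ uniformly on $\R$ along $E$, for all
$f\in\PWo$.
\end{itemize}
In particular, Conjecture~2.5 of \cite{BF} is false, even for functions of sine type.
\end{theorem}

\begin{remark}\label{rem:sharp}
The integers whose expansion in base $q\ge3$ omits the digit $1$ form a porous set with
$\asymp M^{\log(q-1)/\log q}$ elements up to $M$. The exponent tends to $1$ as $q\to\infty$.
So no bound $M^{1-\eps}$ with a fixed $\eps>0$ is valid for all nodes in
Corollary~\ref{cor:general}~i).
\end{remark}

The plan is to prescribe $H$ above the points of $\pm E$. For iii) it will decay like
$y^{-\alpha}$, and for iv) it will oscillate as a function of $\log y$. Analytic functions
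governed by the distance to a porous set are familiar from Dyn'kin's work on free
interpolation \cite{Dyn}. The link between porosity and Muckenhoupt weights, which underlies
Lemma~\ref{lem:approx}, is also known; see \cite{DILTV,ALMV}.

For porous $E$ we write $E^*=E\cup(-E)$, which is again porous, and
$\rho(x)=1+\dist(x,E^*)$.

\begin{lemma}\label{lem:approx}
Let $U$ be a locally Lipschitz function on $\overline{\C_+}$ with
$|\nabla U|\le\eta/(y+\rho(x))$. Then there is an analytic function $g$ on $\C_+$ with
$|g-U|+y|g'|\le C\eta$, where $C$ depends only on $E$.
\end{lemma}

\begin{proof}
By porosity and since $\rho\ge1$, there is an integer $A$ with the following property:
whenever an interval $I$ is cut into $A$ equal parts, $\rho\ge|I|/A$ on one of them. Iterating,
we find that $\{s\in I:\rho(s)<A^{-n}|I|\}$ has measure at most $(1-1/A)^n|I|$. So the mean of
$\log(1+|I|/\rho)$ over $I$ is at most $C$.

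Let $b$ be the restriction of $U$ to $\R$. For $|s-x|\le y$, integration along the path from
$s$ to $s+iy$ to $x+iy$ gives
\[
|b(s)-U(x+iy)|\le\eta\log(1+y/\rho(s))+\eta .
\]
Hence $b$ has BMO norm at most $C\eta$, and its mean over $[x-y,x+y]$ is $U(x+iy)+O(\eta)$.
We use two facts from \cite[Chapter~VI]{Gar}. First, the Poisson integral of $b$ at $x+iy$
differs from this mean by $O(\|b\|_{BMO})$. Second, by the Fefferman-Stein theorem,
$b=b_1+\tilde b_2+\mathrm{const}$, where $\tilde b_2$ is the conjugate function and
$\|b_1\|_\infty+\|b_2\|_\infty\le C\|b\|_{BMO}$. The Poisson integral $g$ of
$\tilde b_2-ib_2+\mathrm{const}$ is analytic, and $|g-U|\le C\eta$. On the disc of radius
$y/2$ about $z$ the oscillation of $U$, and so that of $g$, is $O(\eta)$. Cauchy's estimate
gives the bound for $g'$.
\end{proof}

The next lemma turns an analytic function into a sequence of nodes.

\begin{lemma}\label{lem:nodes}
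Let $G=e^g$, where $g$ is analytic on $\C_+$ and $\sup|\im g|<\pi\delta$. Then there is a
sequence with $|t_k-k|\le\delta$ and $0.9\le t_{k+1}-t_k\le1.1$ whose product \eqref{eq:def}
is entire of exponential type $\pi$. After multiplying the product by a real constant, the
function $H=e^{-i\pi z}/\phi$ satisfies
\[
|H|\asymp|G|\qquad\text{and}\qquad H=-2iG\,(1+O(1/y))\qquad\text{for }y\ge1 .
\]
\end{lemma}

\begin{proof}
Since $\im g$ is bounded, $|g'|\le C/y$. For $R\ge1$ put $p(z)=1/G(z+iR)$. On
$\overline{\C_+}$ we have, with constants independent of $R$,
\[
|p'(z)|\le\frac{C|p(z)|}{y+R},\qquad |p(z')|\le C(1+|z'-z|)^C|p(z)| .
\]
Let $\kappa$ be the Fourier transform of a smooth function supported in $[-1,1]$, with
$\int_\R\kappa=1$. Then $|\kappa(z)|\le C_ne^{|y|}(1+|x|)^{-n}$ for every $n$. The function
$q(z)=\int_\R p(s)\kappa(z-s)\,ds$ is entire, and $|q(z)|\le Ce^{|y|}|p(x)|$. On
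$\overline{\C_+}$ it equals $\int_\R p(z-s)\kappa(s)\,ds$, by the identity theorem. Hence
\[
|q/p-1|+|q'/p|\le \frac C{y+R}\qquad(y\ge0).
\]
We fix $R$ so large that $|q/p-1|\le\frac12$, $|\arg q|\le\pi\delta$ and
$|q'/q|\le\frac1{10}$ on $\overline{\C_+}$. With $q^*(z)=\overline{q(\bar z)}$ we define
\[
\phi(z)=\frac i2\big(q(z)e^{-i\pi z}-q^*(z)e^{i\pi z}\big).
\]
On the real axis $\phi(x)=|q(x)|\sin(\pi x-\arg q(x))$. So the real zeros are simple, they
solve $t_k-\frac1\pi\arg q(t_k)=k$, and they have the stated spacing.

Write $e^{i\pi z}\phi=\frac i2q\,(1-\Theta)$ with $\Theta=q^*e^{2\pi iz}/q$. The function
$e^{-iz}\Theta$ is bounded in $\C_+$ and unimodular on $\R$. Thus $|\Theta|\le e^{-y}$. It
follows that $\phi$ has no other zeros, that it has exponential type $\pi$, and that $H$
satisfies both estimates; here we use $G(z+iR)=G(z)(1+O(1/y))$. Finally, $\phi$ is real and of
polynomial growth on $\R$. By the factorization of the Cartwright class
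\cite[Lecture~17]{Lev}, it is a real constant multiple of the product \eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:porous}]
Clearly each of iii) and iv) implies ii).

\smallskip
\emph{ii) implies i).} By the Banach-Steinhaus Theorem and Theorem~\ref{thm:general},
$\lambda(x_N^+)$ is bounded for $N\in E$. Every interval $I$ has a quarter $I'$ with
$|I'|\le\dist(I',0)$. Applying Lemma~\ref{lem:step} to $I'$ with a large fixed $A$, we see that
$\{x_N^+:N\in E\}$ is porous. The map $N\mapsto x_N^+$ extends to a bi-Lipschitz map of $\R$
onto itself, so $E$ is porous.

\smallskip
\emph{i) implies iii).} We may assume $\delta<\frac14$. Apply Lemma~\ref{lem:approx} to the
real function $U=\log(y+\rho(x))$. The resulting $g$ has bounded imaginary part. For small
$\alpha\in(0,1)$, Lemma~\ref{lem:nodes} applies to $G=e^{-\alpha g}$. It gives nodes with
$|t_k-k|\le\delta$, which are complete interpolating by Kadec's theorem, and
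\[
|H(x+iy)|\asymp(y+\rho(x))^{-\alpha}\qquad(y\ge1).
\]
Let $N\in E$ and $f\in\Bo$, and let $t$ be admissible. Each point $x=x_N^\pm$ is within
distance $1$ of $E^*$. So \eqref{eq:trivial} gives $|\phi(t)|\le C\rho(t)^\alpha\le
C|t-x|^\alpha$. On $\Gamma_Y$ we have, using the last part of Lemma~\ref{lem:H} when
$|\im\zeta|\le1$,
\[
|f(\zeta)/\phi(\zeta)|\le\|f\|_\infty\,|H(\re\zeta+i|\im\zeta|)|
\le C\|f\|_\infty|\im\zeta|^{-\alpha}.
\]
We let $Y\to\infty$ in \eqref{eq:contour}. The horizontal sides disappear, and each vertical
side contributes at most
\[
C\|f\|_\infty\int_0^\infty\frac{|t-x|^\alpha}{y^\alpha(|t-x|+y)}\,dy
=\frac{C\pi}{\sin\pi\alpha}\|f\|_\infty .
\]
Hence $\|S_Nf\|_\infty\le C\|f\|_\infty$ for $N\in E$, and convergence follows by density.

\smallskip
\emph{i) implies iv).} Fix $\delta'$ with $\frac12<\delta'<\min\{\delta,1\}$. There is a smooth
periodic real function $\vartheta$ with $|\vartheta|\le\pi\delta'$ such that $e^{i\vartheta}$
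has mean zero. Indeed, let $\vartheta_0$ be a smooth odd periodic approximation to a square
wave, with $|\vartheta_0|\le1$. The mean of $e^{i\tau\vartheta_0}$ is real, positive at
$\tau=0$ and negative at $\tau=\pi\delta'$, so it vanishes in between. For small $\beta>0$ put
\[
u_0(z)=\exp\big(i\vartheta(\beta\log(y+\rho(x)))\big).
\]
For bounded continuous functions $u$ on $\C_+$ we define
\[
|||u|||=\sup|u|+\sup_{x\ne x',\,y>0}\frac{y\,|u(x+iy)-u(x'+iy)|}{|x-x'|},\qquad
[u]=\sup_{a\in E^*,\,Y>0}\Big|\int_0^Yu(a+iy)\frac{dy}{1+y}\Big| .
\]
Since $\rho=1$ on $E^*$ and $e^{i\vartheta}$ has mean zero, $[u_0]<\infty$. We claim that there
is an \emph{analytic} function $G$ on $\C_+$ with
\begin{equation}\label{eq:G}
|G-u_0|\le C\beta,\qquad [G]<\infty,
\end{equation}
where $C$ does not depend on $\beta$. Lemma~\ref{lem:approx} alone gives only the first
property, so we remove its error by iteration.

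For $L\ge1$ and $|||u|||<\infty$ let
\[
\bar u(x,r)=\frac1L\int_r^{e^Lr}u(x+is)\frac{ds}s,\qquad Tu(z)=\bar u(x,\,y+\rho(x)).
\]
Both partial derivatives of $\bar u$ are bounded by $2|||u|||/(Lr)$. Hence $|Tu|\le|||u|||$ and
$|\nabla Tu|\le C|||u|||/(L(y+\rho))$. By Lemma~\ref{lem:approx} there is an analytic $g$ with
$|||Tu-g|||\le C|||u|||/L$. We fix $L$, depending only on $E$, so that this is at most
$\frac12|||u|||$. For $a\in E^*$ we have $Tu(a+iy)=\bar u(a,1+y)$, which is an average over a
window of length $L$ in the variable $\log s$. By Fubini's theorem,
\[
\int_0^YTu(a+iy)\frac{dy}{1+y}=\int_1^{Y+1}u(a+is)\frac{ds}s+O(L|||u|||).
\]
Since $1/s-1/(1+s)$ is integrable on $[1,\infty)$, it follows that $[Tu-u]\le CL|||u|||$.

By Lemma~\ref{lem:approx} there is an analytic $g_0$ such that $u_1=u_0-g_0$ satisfies
$|||u_1|||\le C\beta$. For $n\ge1$ choose an analytic $g_n$ such that $u_{n+1}=Tu_n-g_n$
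satisfies $|||u_{n+1}|||\le\frac12|||u_n|||$. Then
\[
G:=\sum_{n\ge0}g_n=u_0+\sum_{n\ge1}(Tu_n-u_n).
\]
Both series converge uniformly, and \eqref{eq:G} follows.

For small $\beta$ we have $\frac12\le|G|\le2$ and $\sup|\arg G|<\pi\delta$.
Lemma~\ref{lem:nodes} then gives a function of sine type with $|t_k-k|\le\delta$. For $N\in E$
we have $x_N^\pm=\pm N+O(1)$, so
\[
H(x_N^\pm+iy)=-2iG(\pm N+iy)+O(1/y)\qquad(y\ge1).
\]
As $[G]<\infty$, the numbers $\lambda_N$ are bounded on $E$. Theorem~\ref{thm:sine} completes
the proof.
\end{proof}

\section{Behavior of Adaptive Subsequences}\label{sec:adaptive}

In view of Theorem~\ref{thm:sine}, one might expect that for all nodes strong divergence is
equivalent to $\|S_N\|\to\infty$. Our last theorem shows that it is not. Thus all three
possible pairs of answers to Q1) and Q2) occur.

\begin{theorem}\label{thm:adaptive}
There is a complete interpolating sequence for which $\|S_N\|\to\infty$, and yet
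\[
\liminf_{N\to\infty}\|S_Nf-f\|_\infty=0\qquad\text{for every }f\in\PWo .
\]
\end{theorem}

\begin{remark}
Boche and Farrell conjectured that the Shannon series behaves in this way on the Hardy space
$\mathcal H^1$, in the sense that Q2) has a positive answer there
\cite[Conjecture~3.2]{BF}. That statement follows from an older theorem of Smith \cite{Smi};
see also \cite{Pvc}. The Taylor sums $s_Ng$ of $g\in H^1$ satisfy
$\sum_{N\le M}\|g-s_Ng\|_1/N=o(\log M)$. Hence $\liminf\|g-s_Ng\|_1=0$, and this norm dominates
the peak error of the corresponding sampling series.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
We modify the example of Theorem~\ref{thm:porous}~iv) so that $\|S_{8^j}e_\omega\|_\infty$ is
large only when $\pi-|\omega|$ is of order about $2^{-j}$.

\smallskip
\emph{The nodes.} Let $E=\{8^j:j\ge1\}$, and take $G$ as in \eqref{eq:G} with a small fixed
$\beta$. Let $\alpha>0$ be small, and put $m(s)=\min\{s,1/s\}^\alpha$. For $a=\pm8^j$ and
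$z\in\C_+$ we use the variable $w=w_a=1-i(z-a)$, which has $\re w>1$, and define
\[
W_a(z)=\int_a^zG\,\frac{dw}w,\qquad
B_a(z)=j\Big(\frac{2^{-j}w}{(1+2^{-j}w)^2}\Big)^\alpha,\qquad B=1+\sum_{a\in E^*}B_a .
\]
Integrating first vertically and then along a circle about $a$, we get
$|W_a|\le[G]+\pi\sup|G|$. The fraction in $B_a$ has positive real part, and
\[
|\arg B_a|\le\frac{\pi\alpha}2,\qquad |B_a|\asymp j\,m(2^{-j}|w|),\qquad
\Big|w\frac{dB_a}{dw}\Big|\le\alpha|B_a| .
\]
So the series for $B$ converges locally uniformly, $|\arg B|\le\pi\alpha/2$, and
$|B|\asymp1+\sum|B_a|$. It follows that
\[
G_1:=G+\sum_{a\in E^*}w_a\frac{d}{dw_a}(W_aB_a)=B\,(G+O(\alpha)),
\]
with an implied constant independent of $\alpha$. We fix $\alpha$ small. Then $G_1$ has no
zeros and has bounded argument. Lemma~\ref{lem:nodes} gives nodes with $t_k=k+O(1)$ and
\begin{equation}\label{eq:HB}
|H|\asymp|B|,\qquad H=-2iG_1(1+O(1/y))\qquad(y\ge1).
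\end{equation}
The real parts of $B^2$ and $B^{-2}$ are positive and comparable to their moduli. Hence the
Poisson integrals of $|B(\cdot+i)|^{\pm2}$ at $z$ are at most $C|B(z+i)|^{\pm2}$, and their
product is bounded. Thus $|\phi(x+i)|^2\asymp|B(x+i)|^{-2}$ is an $A_2$ weight. By Pavlov's
theorem the nodes are complete interpolating.

\smallskip
\emph{The integrals $P$.} Let $N=8^j$, $a=\pm N$, $x=x_N^\pm=a+O(1)$ and
$Y=\min|x_N^\pm|$. Since $|a-a'|\ge\frac78\max\{|a|,|a'|\}$ for distinct $a,a'\in E^*$,
\begin{equation}\label{eq:cross}
\sum_{a'\ne a}|B_{a'}(a+iy)|\le C\sum_{n\ge1}n\big(2^n8^{-\max\{n,j\}}\big)^\alpha
\le Cj4^{-\alpha j}.
\end{equation}
The same estimate shows that $B$ is bounded on the top side of $\Gamma_Y$. By
\eqref{eq:cross}, $|B(a+iy)|\le Cy^\alpha$ for $y\ge1$, uniformly in $j$. Also $\phi$ is
bounded on $\R$, by \eqref{eq:trivial}. So \eqref{eq:J} and \eqref{eq:parts} remain valid.

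By \eqref{eq:hor}, \eqref{eq:HB} and \eqref{eq:cross}, for $s\ge1$,
\[
H(x+is)=-2i\Big(G(a+is)+(1+s)\frac{d}{ds}(W_aB_a)(a+is)\Big)
+O\big(s^{\alpha-1}+j4^{-\alpha j}\big).
\]
We integrate against $ds/s$, which we may replace by $ds/(1+s)$ at a cost $O(1)$. Since
$[G]<\infty$ and $\log Y\le Cj$, this yields
\begin{equation}\label{eq:P}
P(y)=-2i(W_aB_a)(a+iy)+O(1)\qquad(1\le y\le Y).
\end{equation}

\smallskip
\emph{Adaptive convergence.} By \eqref{eq:P} we have $|P(y)|\le C(1+jm(2^{-j}y))$. We insert
this in \eqref{eq:parts} and use $m(su)\le m(s)\max\{u,1/u\}^\alpha$ and $m(1/s)=m(s)$. The
result is
\begin{equation}\label{eq:Jbound}
|J_\omega^\pm|\le C\big(1+jm(2^{-j}|r|)+jm(2^j\xi)\big).
\end{equation}
For admissible $t$ we have $|\phi(t)|\le C/|B(t+i)|\le C/(1+jm(2^{-j}|r|))$. Thus
\eqref{eq:J} gives
\[
\|S_{8^j}e_\omega\|_\infty\le C\big(1+jm_j(\omega)\big),\qquad
m_j(\omega)=m(2^j(\pi+\omega))+m(2^j(\pi-\omega)).
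\]
For $f\in\PWo$ put $\gamma_j=\int_{-\pi}^\pi m_j|\hat f|$. Then
$\|S_{8^j}f\|_\infty\le C(\|f\|+j\gamma_j)$. The sum $\sum_jm_j$ is bounded, so
$\sum_j\gamma_j<\infty$ and $\liminf j\gamma_j=0$. Hence
$\liminf_j\|S_{8^j}f\|_\infty\le C\|f\|$. We apply this to $f-g$ with $g\in\PWt$ and use
$S_Ng\to g$. This gives $\liminf_j\|S_{8^j}f-f\|_\infty\le(C+1)\|f-g\|$, which can be made
arbitrarily small.

\smallskip
\emph{Growth of the norms.} Suppose that $\|S_N\|$ is bounded along a subsequence. For fixed
$x$ and $0<y\le\rho(x)$, the function $u_0$ varies by $O(\beta)$. The function $\log B$ varies
by $O(\alpha)$, because $|w_a|\ge\rho(x)/2$ for all $a$. As $\alpha$ and $\beta$ are small,
\eqref{eq:HB} shows that \eqref{eq:flat} applies with a large constant $d$ and $D=\rho(x)$. So
$\lambda(x)\ge\frac13\log\rho(x)-C$ for large $x$. By Theorem~\ref{thm:general}, our
subsequence stays within a bounded distance of $E$. The $\phi_k$ are uniformly bounded, so
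$\|S_{8^j}\|$ is bounded for $j$ in an infinite set.

Let $N=a=8^j$ for such $j$. The functions $\tau\mapsto W_a(a+i2^j\tau)$ are analytic and
uniformly bounded for $\re\tau>0$. By Montel's theorem we may assume that they converge locally
uniformly to a function $W$. Since $|G|\ge\frac12$, we have $|\tau W'(\tau)|\ge\frac12$, so $W$
is not identically zero.

Fix $s>0$, and take $\xi=s2^{-j}$, $\omega=-\pi+\xi$ and $t=x_{N+1}^+$. Then $|\phi(t)|\ge c$
by the last part of Lemma~\ref{lem:H}. The term $J^+_{-\omega}$ is $O(1)$ by
\eqref{eq:Jbound}. The terms $J^-_{\pm\omega}$ are at most
$CN^{-1}\int_1^Y|H(x_N^-+iy)|\,dy=O(1)$. In $J^+_\omega$ we have $r\asymp1$, and so
$\sigma'(y)=-i\xi e^{-\xi y}+O(y^{-2})$. We integrate by parts and use \eqref{eq:P} and
$|P(y)|\le Cy^\alpha$. Then \eqref{eq:J} and the boundedness of $\|S_N\|$ give
\[
\int_1^Y(W_aB_a)(a+iy)\,\xi e^{-\xi y}\,dy=O(1).
\]
We divide by $j$, substitute $y=2^j\tau$ and let $j\to\infty$. By dominated convergence,
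\[
\int_0^\infty W(\tau)\Big(\frac\tau{(1+\tau)^2}\Big)^\alpha e^{-s\tau}\,d\tau=0
\qquad\text{for every }s>0 .
\]
Uniqueness for the Laplace transform forces $W\equiv0$, a contradiction.
\end{proof}

One problem remains unsolved here, and we end with it.

\begin{question}
The condition $\lambda_N\to\infty$ is sufficient for strong divergence for all nodes, and it
is necessary for functions of sine type. The condition $\|S_N\|\to\infty$ is always necessary,
but by Theorem~\ref{thm:adaptive} it is not sufficient. Which condition on $\phi$ characterizes
strong divergence for a general complete interpolating sequence?
\end{question}

\end{document}
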